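\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[sort&compress,numbers]{natbib}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Coupling Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LT}{L_{\mathrm{TEGR}}}

\begin{document}
\title{Noether identities and the classification of matter couplings\\ in teleparallel gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the local matter couplings that are consistent with the Noether identities of the Teleparallel Equivalent of General Relativity (TEGR). Brezina and Kr\v{s}\v{s}\'ak recently argued that these identities select the Levi-Civita coupling. We allow interactions with arbitrary coefficients and arbitrary dependence on the torsion and its derivatives, and work to all orders in the fields around the Minkowski vacuum. For scalars, spinors and vectors with standard kinetic terms, we prove that a local field redefinition turns every consistent Lagrangian into a Levi-Civita coupled one. If 2-form gauge fields enter through their field strengths, there is exactly one further possibility: a Green--Schwarz coupling to the Chern--Simons form of the contortion, with two irremovable constants for each 2-form. An example shows that the classification fails if ghosts are allowed.
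\end{abstract}

\tableofcontents

\section{Introduction}

The Teleparallel Equivalent of General Relativity (TEGR) describes gravity by a coframe and a flat metric connection \cite{AP}. The connection drops out of the vacuum field equations. Its torsion is nevertheless a tensor, so covariance permits infinitely many interactions with matter that have no counterpart in general relativity. Such terms arise naturally in effective field theories with torsion \cite{MSS,NP}, and one would like to know which of them are admissible.

The obstacle is that the gravitational side of the field equations is symmetric. Obukhov and Pereira \cite{OP} showed that matter coupled to the flat connection must therefore have a conserved spin current, which excludes the minimally coupled Dirac field. The Levi-Civita coupling avoids this problem \cite{Maluf,OP2}; see also \cite{Leclerc,BHK}. Recently, Brezina and Kr\v{s}\v{s}\'ak \cite{BK} observed that the Noether identities of TEGR impose on the energy-momentum current the same conditions as those of general relativity. They concluded that the Levi-Civita coupling is the only consistent one.

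Conditions on the current do not immediately determine the action, for two reasons. First, a torsion-dependent redefinition of the matter fields preserves consistency, so uniqueness can hold only up to such redefinitions. Second, free fields do possess conserved spin currents. Coupling one of them to the contortion is consistent at the lowest order, and it has to be decided whether the coupling can be completed.

The closest results on this question come from the deformation theory of gauge systems. Barnich, Brandt and Henneaux \cite{BBH} classified the infinitesimal deformations of Einstein--Yang--Mills--matter actions that are already Levi-Civita coupled. The first-order vertices of gravity with 2-forms were found in \cite{twoform}, and they include the coupling of Chapline--Manton and Green--Schwarz type \cite{CM,GS}. The uniqueness theorems of \cite{BDGH,Biz} start from free fields, but restrict the number of derivatives.

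Our first goal is to prove uniqueness for all interactions of scalars, spinors and vectors, which covers the field content of the Standard Model. We do not assume that the action is close to a Levi-Civita coupled one, we do not bound the number of derivatives, and we do not prescribe the nonlinear gauge transformations. Our second goal is to find where uniqueness ends. We show that it is false in the unrestricted form stated in \cite{BK}, and we determine all exceptions that arise from 2-form field strengths.

The cohomological tools that we use, namely descent equations, contractible pairs and lower-degree conservation laws, are those of \cite{BDK,BBH,HKS,BBHrep}. We prove the versions that we need. The main additional step is Lemma \ref{lem:trivial}. It plays the rigid Lorentz symmetry of every teleparallel action against the local one required by consistency. As in \cite{BDGH}, positivity of the kinetic terms enters at second order.

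\section{Noether identities and conservation laws}

\subsection{Teleparallel Lagrangians}\label{sec:setting}

We work locally on a four-dimensional spacetime with signature $(+---)$. The teleparallel and Levi-Civita connections are related by $\dot\omega=\mathring\omega+\dot K$, where $\dot K$ is the contortion. We use a coframe $e^a$ in which $\dot\omega=0$, and write
\begin{equation}
\omega:=\mathring\omega=-\dot K=\omega^\alpha t_\alpha ,
\end{equation}
where $t_\alpha$ is a basis of $\fg=so(1,3)$. The components of $\omega$ are linearly equivalent to those of the torsion. Such a coframe is unique up to a constant Lorentz transformation. A covariant action for $e^a$, $\dot\omega$ and matter is thus the same as a diffeomorphism invariant and \emph{rigidly} Lorentz invariant action for $e^a$ and matter. Parity invariance is not assumed.

The matter consists of finitely many scalars, anticommuting spin-$\frac12$ fields and vectors, whose frame components we denote by $\psi$, and of 2-forms $B_I$, which enter through $H_I=dB_I$. The transformation
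\begin{equation}\label{delta}
\delta_\lambda e^a=-\lambda^a{}_b e^b,\qquad \delta_\lambda\omega=d\lambda+[\omega,\lambda],\qquad
\delta_\lambda\psi=-\rho(\lambda)\psi,\qquad \delta_\lambda B_I=0,
\end{equation}
with $\dot\omega=0$ held fixed, changes the teleparallel connection at fixed metric. For non-constant $\lambda$ it is not automatically a symmetry, unlike the simultaneous transformation of $e^a$ and $\dot\omega$; see \cite{BFGG}. It is a symmetry of $\LT$, which differs from the Einstein--Hilbert Lagrangian by an exact form. Here and below, a symmetry may change the Lagrangian by an exact form.

A \emph{local function} is a formal power series in the frame components of $\omega$, $\psi$, $H_I$ and their frame derivatives $\partial_a$, with finitely many terms of each degree. Each of these variables has degree one, and $O(n)$ denotes terms of degree at least $n$. The relations among the linearized variables follow from $[\partial_a,\partial_b]=0$ and from the closure of $H_I$ and of the linearized torsion. Each of them is the leading part of an exact identity. Local functions are therefore unconstrained power series in any set of variables whose linear parts form a basis of the linearized variables. In computations with leading terms we may put $de^a=0$ and $[\partial_a,\partial_b]=0$.

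We consider all rigidly Lorentz invariant local 4-forms
\begin{equation}\label{class}
L=\LT+L_{\mathrm{free}}+O(3).
\end{equation}
Here $L_{\mathrm{free}}$ is a sum of Klein--Gordon, Dirac (or Weyl or Majorana), Proca, Maxwell and Kalb--Ramond Lagrangians, the last being $\frac12H_I\wedge*H_I$. All kinetic terms have the standard ghost-free sign. The squared masses of scalars may have either sign. For definiteness we write $L_{\mathrm{free}}$ with the Levi-Civita connection. This is no restriction, since the $O(3)$ terms are arbitrary. They may contain the teleparallel Dirac coupling, Yang--Mills and Yukawa interactions, and any non-minimal torsion interactions.

A \emph{redefinition} is a substitution $e^a\to e^a+X^a{}_be^b$, $\psi\to\psi+X_\psi$, $B_I\to B_I+X_I$ with local, rigidly covariant $X=O(2)$. It is invertible as a power series. The spaces of homogeneous polynomials used below are direct sums of finite-dimensional representations of the semisimple algebra $\fg$. Primitives and coefficients can therefore be chosen Lorentz covariant, and we always choose them so.

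\subsection{Consistency}

Let $E_i$ run over the components of the Euler--Lagrange expressions of $L$ and their symmetrized derivatives, and let $\ell_i$ be their linear parts. We write $E_{ab}$ for the coframe expression. The identities $z^i\ell_i=0$ with constant coefficients are generated, under differentiation, by
\begin{equation}\label{linear}
\ell_{[ab]}=0,\qquad \partial^a\ell_{ab}=0,\qquad d\ell_A=0,\qquad d\ell_B=0,
\end{equation}
where $\ell_A\propto d*dA$ belongs to a Maxwell field and $\ell_B\propto d*H$ to a 2-form.\footnote{The scalar, spinor and Proca symbols have non-zero determinant. For $A$ and $B$ the claim follows from the exactness of $p\wedge{}$ on polynomial forms. Over the rational functions of $p$, the kernel of the Einstein symbol on symmetric tensors consists of the tensors $p_{(a}\xi_{b)}$. If such a tensor is polynomial, then so are $p_a\xi_a$ and $p_b^2\xi_a$ for $b\neq a$ (no sums), and hence so is $\xi_a$.} We say that such an identity \emph{extends} if $Z^iE_i=0$ for some $Z^i=z^i+O(1)$. The second and fourth identities in \eqref{linear} always extend, by invariance under diffeomorphisms and 2-form gauge transformations.

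We treat two notions of consistency in parallel.
\begin{enumerate}
\item $L$ is \emph{strongly consistent} if the identities $d\ell_A=0$ extend to identities among the matter expressions, and $E_{[ab]}$ is a combination of the matter expressions and their derivatives. This is the requirement considered in \cite{OP,BK}: the matter equations make the energy-momentum tensor symmetric on every background.
\item $L$ is \emph{weakly consistent} if all the identities \eqref{linear} extend. This says only that the interactions destroy no gauge symmetry of the free theory.
\end{enumerate}
From now on, $E_i$ and $\ell_i$ run over the matter expressions alone in the strong case, and over all expressions in the weak case. We denote by $\cI$ the ideal of series $Z^iE_i$, and by $\approx$ equality modulo the \emph{linear} expressions $\ell_i$. For 4-forms, $\simeq$ means $\approx$ up to an exact form.

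A redefinition acts on the Euler--Lagrange expressions by an invertible differential operator whose leading part is the identity. It therefore preserves weak consistency. A redefinition of the matter fields alone mixes the matter expressions among themselves and adds combinations of them to $E_{ab}$, so it also preserves strong consistency.

\begin{lemma}\label{lem:ideal}
Let $L$ be consistent. If $f\in\cI$ and $f=O(k)$, then $f=Z^iE_i$ with $Z^i=O(k-1)$. In particular, the part of $f$ of degree $k$ is $\approx0$.
\end{lemma}

\begin{proof}
Choose a maximal linearly independent subset $\{\ell_s\}$ of the $\ell_i$ and complete it by variables $y$ to a basis of the linearized variables. Then $(E_s,y)$ are formal coordinates. For every other index $i$, consistency gives $E_i=c_i^sE_s+Z_i^jE_j$ with constant $c_i^s$ and $Z^j_i=O(1)$. Iterating this relation expresses $E_i$ through the $E_s$, degree by degree. Thus $\cI$ consists of the series in which every monomial contains one of the coordinates $E_s$, and the claim follows.
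\end{proof}

The same elimination reduces any Noether identity to a relation $Z^sE_s=0$ among coordinates. Such a relation is trivial, that is, $Z^s=\mu^{sr}E_r$ with graded antisymmetric $\mu$. A weakly consistent theory therefore has no non-trivial Noether identities with local coefficients beyond those generated by the extensions of \eqref{linear}. For vacuum TEGR this is the completeness asserted in \cite{BK}, whose counterpart in general relativity is known \cite{AT}.

\subsection{Conservation laws of the free fields}

In this subsection all variables are linearized. Let $R=d\omega$ be the linearized curvature, and let $\chi$ stand for the components of $R$, $\psi$, $H_I$ and all their derivatives. The remaining independent variables are
\begin{equation}
u=\{\partial_{(a_1}\cdots\partial_{a_k}\omega^\alpha_{b)},\ k\geq0\}.
\end{equation}
The part of \eqref{delta} that lowers the degree is
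\begin{equation}
\delta^0_\lambda\omega=d\lambda,\qquad \delta^0_\lambda\chi=0,
\end{equation}
and it shifts the $u$ independently. The $\ell_i$ depend only on $\chi$. Let $\cS$ be the algebra of polynomials in $\chi$ modulo the $\ell_i$, so that the full on-shell algebra is $\cS\otimes\RR[u]$.

Put $P=\RR[\partial_0,\dots,\partial_3]$. For a $P$-module $N$, let $\cH^p(N)$ be the cohomology of $d=e^a\partial_a$ on $N$-valued $p$-forms. This is the Koszul complex, so $\cH^p(N)=\mathrm{Tor}^P_{4-p}(N,\RR)$. Tensor products are taken over $\RR$, with $\partial_a$ acting by the Leibniz rule. By induction on the number of derivatives, a real basis of $1\otimes N$ is a $P$-basis of $P\otimes N$. This module is therefore free, which gives the algebraic Poincar\'e lemma
\begin{equation}\label{poincare}
\cH^p(P\otimes N)=0,\qquad p<4 .
\end{equation}

\begin{lemma}\label{lem:coh}
In positive degree in the fields, the following statements hold.
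\begin{enumerate}
\item[(a)] $\cH^0(\cS)=0$.
\item[(b)] $\cH^1(\cS)$ is spanned by the Lorentz invariant forms $*H_I$.
\item[(c)] The six forms $R^\alpha$ are independent in $\cH^2(\cS)$. The quotient by their span contains only scalar and vector representations of $\fg$.
\item[(d)] The forms $R^\alpha\wedge*H_I$ are independent in $\cH^3(\cS)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The linear part of $\cS$ is a direct sum of modules $M$ of four kinds. We compute $\cH^p(M\otimes N)$ for an arbitrary $N$, using that a free resolution stays free when tensored with $N$.

(i) A scalar, spinor or Proca field has a resolution $0\to P^r\to P^r\to M\to0$. Hence $\cH^p(M\otimes N)=0$ for $p\leq2$.

(ii) A Maxwell field has a resolution $0\to P\to P^4\to P^4\to M\to0$, whose first map is the Noether identity. Hence $\cH^0(M\otimes N)=\cH^1(M\otimes N)=0$ and $\cH^2(M\otimes N)\cong\{f\in N:\partial_af=0\}=\cH^0(N)$.

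(iii) For a 2-form, $*H$ is closed and coclosed on shell. Its jets are those of $d\sigma$ for a massless scalar $\sigma$, so there is an exact sequence $0\to M_H\to M_\sigma\to\RR\to0$. By (i), the long exact sequence gives
\begin{equation}\label{Hseq}
\cH^0(M_H\otimes N)=0,\qquad \cH^{p+1}(M_H\otimes N)\cong\cH^p(N)\ \ (p=0,1),\qquad \cH^2(N)\hookrightarrow\cH^3(M_H\otimes N).
\end{equation}
The connecting maps are multiplication by $*H$.

(iv) The curvature module $M_R$ is the gauge invariant part of the module $M_h$ of jets of the metric perturbation. The substitution $h_{ab}=\partial_{(a}\xi_{b)}$ gives exact sequences
\begin{equation}\label{Rseq}
0\to M_R\to M_h\to G\to0,\qquad 0\to G\to P^4\to\cK\to0 .
\end{equation}
Here $\cK$ is the ten-dimensional module of jets $\xi_a$, $\partial_{[a}\xi_{b]}$ of a Killing vector. It is an extension of two modules on which $\partial_a$ acts as zero. In the strong case $M_h=P^{10}$. In the weak case $M_h$ has a resolution $0\to P^4\to P^{10}\to P^{10}\to M_h\to0$. In both cases $\cH^0(M_h\otimes N)=\cH^1(M_h\otimes N)=0$. The second sequence in \eqref{Rseq} gives $\cH^0(G\otimes N)=0$ and $\cH^1(G\otimes N)\cong\cH^0(\cK\otimes N)$. The first then gives $\cH^0(M_R\otimes N)=\cH^1(M_R\otimes N)=0$ and an exact sequence
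\begin{equation}\label{R2}
0\to\cH^0(\cK\otimes N)\to\cH^2(M_R\otimes N)\to\cH^2(M_h\otimes N).
\end{equation}
The last space is zero in the strong case, and is $\{\xi_a\in N:\partial_{(a}\xi_{b)}=0\}$ in the weak case. For $N=\RR$, the first space is spanned by $\partial_{[a}\xi_{b]}$, which is mapped to a multiple of $R_{ab}$, and the last is at most a vector. If $\cH^0(N)=0$, both vanish, because the Killing equation implies $\partial_a\partial_b\xi_c=0$.

The part of $\cS$ of degree $k$ is a direct summand of a sum of $k$-fold tensor products of these modules. Every such product has $\cH^0=0$, which proves (a). It follows that $\cH^1$ is non-zero only for a single factor $M_H$, which proves (b). For $k\geq2$, the space $\cH^2$ is non-zero only for $M_H\otimes M_H$, where it is a scalar. For $k=1$, case (ii) gives a scalar, case (iii) gives a vector, and case (iv) gives the $R^\alpha$ and at most a vector. This proves (c). Statement (d) is the injection in \eqref{Hseq} with $N=M_R$.
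\end{proof}

By the \emph{field strengths} $\cF$ we mean the scalars, spinors and Proca fields, the forms $dA$ and $H_I$, and, in the weak case only, the curvature $R$. For a variation $\tau$ of the fields, $\cF(\tau)$ is the corresponding variation of $\cF$. The free equations imply a Klein--Gordon equation for each field strength. This has the following consequence.
\begin{itemize}
\item[$(\star)$] If a variation $y$ depends linearly on arbitrary functions and finitely many of their derivatives, and $\ell_i(y)\approx0$, then $\cF(y)\approx0$.
\end{itemize}
Indeed, the principal symbol $q(p)$ of $\cF(y)$ with respect to the arbitrary functions satisfies $p^2q(p)\approx0$, so it vanishes.

Let $J_\alpha$ be a \emph{spin current}, by which we mean a homogeneous polynomial 3-form in $\chi$ that transforms in the adjoint representation and satisfies $dJ_\alpha\approx0$. Integrating by parts changes $J_\alpha$ by terms $\approx0$ and brings the conservation law to the form
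\begin{equation}\label{char}
dJ_\alpha=\tau_\alpha\cdot\ell ,
\end{equation}
where the dot pairs a variation $\tau_\alpha(\chi)$ of the fields with the undifferentiated linear expressions. Thus $\tau_\alpha$ is a symmetry of the free action. Its coframe component is absent in the strong case and is taken symmetric in the weak case.

\begin{lemma}\label{lem:current}
Let $J_\alpha$ be a spin current of degree at least two with $\cF(\tau_\alpha)\approx0$. Then
\begin{equation}
J_\alpha\approx dU_\alpha(\chi)+\sum_I\kappa_I(t_\alpha,R)\wedge*H_I ,
\end{equation}
where the $\kappa_I$ are invariant bilinear forms on $\fg$. They vanish unless the degree is two.
\end{lemma}

\begin{proof}
The free equations preserve the separate degrees in $\psi$, $H$ and $R$, so we may take $J$ homogeneous in each. Pick one of these three species that occurs in $J$. Let $J'$ be the derivative of $J$ in the direction of an independent \emph{off-shell} copy of this species, with the remaining factors on shell. These factors lie in a module $N$ of positive degree, so $\cH^0(N)=0$. From \eqref{char} we get $dJ'\approx\tau\cdot\ell'$, where $\ell'$ is the linear expression of the copy. Identifying the copy with the original field turns $J'$ into a positive multiple of $J$.

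Suppose that $\psi$ occurs, and pick it. The components of $\tau$ along scalars, spinors and Proca fields are $\approx0$. Along a Maxwell field, $\tau_A$ is a closed 1-form in the adjoint representation, so $\tau_A\approx df$ by Lemma \ref{lem:coh}(b). Then $J'-\sum f\ell'_A$ is closed, and hence exact by \eqref{poincare}. So $J$ is exact in $\cS$.

Suppose that $\psi$ does not occur but $H$ does, and pick $H$. Each $\tau_{B_I}$ is closed, so $J'\mp\sum_I\tau_{B_I}\wedge*H'_I$ is closed for the appropriate sign. The off-shell module $M'$ of $H'$ has the single relation $dH'=0$ and a resolution $0\to P\to P^4\to M'\to0$. Hence $\cH^3(M'\otimes N)\cong\cH^0(N)=0$. Up to an exact form, $J$ is thus a multiple of $\sum_I\tau_{B_I}\wedge*H_I$. By Lemma \ref{lem:coh}(c), $\tau_{B_I}$ is cohomologous to some $\kappa_I(t_\alpha,R)$, which gives the claim.

Suppose finally that only $R$ occurs. Then $\cH^1(N)=0$ as well. In the strong case $J'$ is closed. In the weak case the linearized connection of the metric variation $\tau_{ab}$ is closed, so it equals $d\theta_{ab}$. The 1-forms $(\tau_{ab}+\theta_{ab})e^b$ are then closed and equal $d\xi_a$. Thus $\tau_{ab}\approx\partial_{(a}\xi_{b)}$, and $J'$ becomes closed after subtracting the current $\xi^a\ell'_{ab}$. For the off-shell curvature module, \eqref{poincare} and \eqref{Rseq} give $\cH^3(M_R\otimes N)\cong\cH^1(\cK\otimes N)=0$. So $J$ is exact in $\cS$.
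\end{proof}

\section{Matter coupling in TEGR}

\subsection{Levi-Civita and Green--Schwarz couplings}

The invariant bilinear forms on $\fg$ are symmetric and form a two-parameter family,
\begin{equation}\label{kappa}
\kappa(x,y)=c\,x^{ab}y_{ab}+\tilde c\,\varepsilon_{abcd}x^{ab}y^{cd}.
\end{equation}
Each defines a Chern--Simons form
\begin{equation}\label{CS}
Q_\kappa=\kappa(\omega,d\omega)+\tfrac13\kappa(\omega,[\omega,\omega])
=\kappa(\dot K,\dot{\mathcal D}\dot K)-\tfrac13\kappa(\dot K,[\dot K,\dot K]),
\end{equation}
where $\dot{\mathcal D}$ is the teleparallel exterior covariant derivative. The last expression is valid in every frame and shows that $Q_\kappa$ is a tensor in teleparallel geometry. Under \eqref{delta} we have $\delta_\lambda Q_\kappa=\kappa(d\lambda,d\omega)$. Following \cite{CM,GS}, define
\begin{equation}\label{hat}
\hat H_I=dB_I+Q_{\kappa_I},\qquad \hat\delta_\lambda B_I=\kappa_I(d\lambda,\omega),
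\end{equation}
and let $\hat\delta_\lambda=\delta_\lambda$ on $e^a$ and $\psi$. Then $\hat\delta_\lambda\hat H_I=0$. For constant $\lambda$, the transformations $\hat\delta_\lambda$ and $\delta_\lambda$ coincide.

We say that a Lagrangian is in \emph{normal form} if it is
\begin{equation}\label{normal}
\hat L=\LT+\mathring L(e,\psi,\hat H_I).
\end{equation}
Here $\mathring L$ is $L_{\mathrm{free}}$ with $H_I$ replaced by $\hat H_I$, plus a Lorentz invariant series of degree at least three in $\psi$, $\hat H_I$, the Riemann tensor and their Levi-Civita derivatives. For $\kappa_I=0$ this is the general, not necessarily minimal, Levi-Civita coupling.

\begin{maintheorem}
Let $L$ be a Lagrangian of the form \eqref{class}.
\begin{enumerate}
\item If $L$ is weakly consistent, a redefinition brings it to normal form, up to an exact form. If $L$ is strongly consistent, a redefinition of the matter fields alone suffices.
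\item The forms $\kappa_I$ are uniquely determined by $L$.
\item For every normal form, $E_{[ab]}$ vanishes by the matter equations. Every choice of the $\kappa_I$ occurs for some strongly consistent Lagrangian.
\end{enumerate}
In particular, without 2-forms every consistent coupling is equivalent to a Levi-Civita coupling.
\end{maintheorem}

The proof is by induction on the degree. We first show that the lowest non-covariant vertex couples $\omega$ to a spin current. We then show that the symmetry of this current must act trivially, so that Lemma \ref{lem:current} applies.

\subsection{The lowest non-covariant vertex}

We need some facts about representations, which follow from $\fg_{\mathbb C}=sl_2\oplus sl_2$. The space $\Lambda^2\fg\cong\Lambda^4\fg$ is the sum of $\fg$ and an irreducible representation of dimension nine, so it contains no scalar and no vector. The space $\Lambda^3\fg$ contains no vector, and its invariants are the forms $\kappa([x,y],z)$.

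\begin{lemma}\label{lem:vertex}
Let $V$ be a Lorentz invariant 4-form of degree $n\geq3$ in the linearized variables.
\begin{enumerate}
\item[(a)] If $\delta^0_\lambda V\simeq0$, then $V\simeq W(\chi)+\omega^\alpha\wedge J_\alpha$, where $J_\alpha$ is a spin current.
\item[(b)] If such an expression is $\simeq0$, then $J_\alpha$ is exact in $\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on shell. Adjoin anticommuting ghosts $C^\alpha$ and their derivatives, all of degree one. Let $\gamma$ be the differential that anticommutes with $d$ and satisfies $\gamma\omega=-dC$ and $\gamma C=\gamma\chi=0$. Put $D=d+\gamma$ and $\tilde C=C+\omega$. Then
\begin{equation}
D\tilde C=R,\qquad D\chi=d\chi,\qquad De^a=0 .
\end{equation}
The algebra is freely generated over $\cS$ by $e^a$, $\tilde C$, $u$ and $Du$, since the $Du$ replace the derivatives of $C$. The pairs $(u,Du)$ are contractible. The cohomology of $D$ is therefore that of the subalgebra $\mathcal W$ generated over $\cS$ by $e^a$ and $\tilde C$. Moreover, by \eqref{poincare}, $d$ has no cohomology in positive ghost number and form degree below four.

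(a) By assumption $\gamma V+dV_1=0$ for some $V_1$ of ghost number one. Then $d\gamma V_1=0$, so $\gamma V_1+dV_2=0$, and so on. We obtain a $D$-cocycle $V+V_1+\dots+V_4$. Up to a $D$-exact term it equals an invariant element of $\mathcal W$,
\begin{equation}
w=\sum_{k=0}^4w_k,\qquad w_k=\tilde C^{\alpha_1}\cdots\tilde C^{\alpha_k}J_{\alpha_1\dots\alpha_k},
\end{equation}
whose coefficients are $(4-k)$-forms of degree $n-k$ in $\cS$. The cocycle condition reads
\begin{equation}\label{ladder}
d_\chi w_k+R^\alpha\frac{\partial w_{k+1}}{\partial\tilde C^\alpha}=0 ,
\end{equation}
where $d_\chi$ acts on the coefficients only. Let $k$ be the largest index with $w_k\neq0$. The coefficient of $w_k$ is closed and defines an equivariant map $\Lambda^k\fg\to\cH^{4-k}(\cS)$. If this map is zero, subtracting a $D$-exact term lowers $k$. We show that $k$ can be lowered whenever $k\geq2$.

The coefficient can be constant only if $k=n$ is three or four. It then vanishes, because $\Lambda^3\fg$ contains no vector and $\Lambda^4\fg$ no scalar. Otherwise Lemma \ref{lem:coh} applies.
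\begin{itemize}
\item For $k=4$, the coefficient vanishes by Lemma \ref{lem:coh}(a).
\item For $k=3$, Lemma \ref{lem:coh}(b) lets us take $w_3=\sum_I\kappa_I([\tilde C,\tilde C],\tilde C)*H_I$. By \eqref{ladder}, the form $\sum_I\kappa_I([x,y],R)\wedge*H_I$ is then exact for all $x,y\in\fg$. Since $[\fg,\fg]=\fg$, Lemma \ref{lem:coh}(d) gives $\kappa_I=0$.
\item For $k=2$, Lemma \ref{lem:coh}(c) lets us take $w_2=\kappa([\tilde C,\tilde C],R)$. This equals $\frac13D\,\kappa([\tilde C,\tilde C],\tilde C)$.
\end{itemize}
We are left with $w=W+\tilde C^\alpha J_\alpha$ and $dJ_\alpha=0$. Taking the part of ghost number zero proves (a).

(b) Let $W+\omega^\alpha\wedge J_\alpha=dU$ and $w=W+\tilde C^\alpha J_\alpha$. The cocycle $w-DU$ has no part of ghost number zero. Removing its parts in order of increasing ghost number, by \eqref{poincare}, shows that it is $D$-exact. Hence $w=Dv$ with an invariant $v=v_0+\dots+v_3\in\mathcal W$, where $v_k$ contains $k$ factors $\tilde C$. The coefficient of $v_3$ is a closed function, so it is constant and $v_3=\kappa([\tilde C,\tilde C],\tilde C)$. The terms of $Dv$ quadratic in $\tilde C$ show that $\kappa([x,y],R)$ is exact, so $\kappa=0$ by Lemma \ref{lem:coh}(c). The coefficient of $v_2$ is then a closed 1-form of positive degree. It is exact by Lemma \ref{lem:coh}(b), as $\Lambda^2\fg$ contains no scalar, so we can remove $v_2$ without changing $Dv$. The terms linear in $\tilde C$ now say that $J_\alpha$ is exact.
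\end{proof}

\subsection{Rigid and local Lorentz symmetry}

Suppose that $L$ is consistent and that
\begin{equation}\label{step}
L=\hat L+V+O(n+1),
\end{equation}
where $\hat L$ is in normal form and $V$ has degree $n\geq3$. Let $\hat\delta$ be the transformation \eqref{hat} that belongs to $\hat L$. Integration by parts defines unique 4-forms $N_\alpha$ with
\begin{equation}\label{N}
\hat\delta_\lambda L=\lambda^\alpha N_\alpha+d(\cdots).
\end{equation}
They are combinations of $E_{[ab]}$ and the matter expressions, so $N_\alpha\in\cI$. Since $\hat\delta_\lambda\hat L$ is exact, we have $N_\alpha=O(n-1)$, and the leading part of $\lambda^\alpha N_\alpha$ equals $\delta^0_\lambda V$ up to an exact form. Lemma \ref{lem:ideal} therefore gives
\begin{equation}\label{first}
\delta^0_\lambda V\simeq0 .
\end{equation}
This is the lowest-order consistency condition. The next order is much more restrictive.

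\begin{lemma}\label{lem:trivial}
Let $L$ be consistent and of the form \eqref{step} with $V=\omega^\alpha\wedge J_\alpha$, where $J_\alpha$ is a spin current satisfying \eqref{char}. Then $\cF(\tau_\alpha)\approx0$.
\end{lemma}

\begin{proof}
Write $\tau_\lambda=\lambda^\alpha\tau_\alpha$. This variation has degree $n-2$.

\emph{Two exact symmetries.} Up to an exact form, $\delta^0_\lambda V=d\lambda^\alpha\wedge J_\alpha$ equals $-\tau_\lambda\cdot\ell$. Hence $N_\alpha+\tau_\alpha\cdot E$ lies in $\cI$ and is $O(n)$. By Lemma \ref{lem:ideal} it equals $Z_\alpha^iE_i$ with $Z^i_\alpha=O(n-1)$. Inserting this in \eqref{N} and integrating by parts, we find that
\begin{equation}
\delta'_\lambda=\hat\delta_\lambda+X_\lambda,\qquad X_\lambda=\tau_\lambda+O(n-1),
\end{equation}
is a symmetry of $L$ for arbitrary $\lambda(x)$. In the strong case $X_\lambda$ acts only on matter. For constant $\lambda$, the transformation $\hat\delta_\lambda$ is itself a symmetry of $L$, by rigid Lorentz invariance. Hence $X_\lambda$ is a symmetry for constant $\lambda$.

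A symmetry changes the Euler--Lagrange expressions by minus the adjoint of its linearization, applied to these expressions \cite[Ch.~5]{Olver}. It follows that both symmetries preserve $\cI$. In the strong case this uses that their coframe components do not depend on matter.

\emph{Their commutator.} Let $\lambda$ be constant, let $\mu(x)$ be arbitrary, and put $Y=[\delta'_\mu,X_\lambda]$. The only possible term of degree $n-3$ in the variation of a field under $Y$ is $\delta^0_\mu\tau_\lambda$. It vanishes because $\tau_\lambda$ depends only on $\chi$. Let $y$ be the part of this variation of degree $n-2$. The part of $Y(E_i)\in\cI$ of degree $n-2$ is $\ell_i(y)$, so $\ell_i(y)\approx0$ by Lemma \ref{lem:ideal}. Since $\mu$ is arbitrary, $(\star)$ gives $\cF(y)\approx0$.

Now take $\mu$ constant. Lorentz covariance of $\tau$ means $[\delta_\mu,\tau_\lambda]=\tau_{[\mu,\lambda]}$. The commutator $[\tau_\mu,\tau_\lambda]$ has degree $2n-5$, so it contributes to $y$ only for $n=3$. For $n\geq4$ we obtain $\cF(\tau_{[\mu,\lambda]})\approx0$, and the lemma follows from $[\fg,\fg]=\fg$. For $n=3$ we obtain
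\begin{equation}\label{MC}
\cF\big(\tau_{[\mu,\lambda]}+[\tau_\mu,\tau_\lambda]\big)\approx0 .
\end{equation}

\emph{The cubic case.} Here $\tau_\lambda$ is a linear differential operator with constant coefficients that maps free solutions to free solutions. By $(\star)$, $\cF(\tau_\lambda)$ vanishes on pure gauge configurations. In the strong case the metric perturbation is arbitrary, so $(\star)$ also shows that $\cF(\tau_\lambda)$ does not depend on $R$, and we may put $R=0$.

The operator $\tau_\lambda$ is Grassmann even, so bosons and fermions can be treated separately. Let $K(p)$ be the Hermitian symbol of the free equations. Invariance of the free action means that
\begin{equation}\label{skew}
K(p)\tau_\lambda(p)+\tau_\lambda(p)^\dagger K(p)=0
\end{equation}
for all real $p$. Fix $p$ with $p_0>0$ and consider on $\ker K(p)$ the form
\begin{equation}
\langle v,v'\rangle=v^\dagger\frac{\partial K}{\partial p_0}\,v' .
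\end{equation}
This is the usual one-particle inner product of polarizations. Because the fields are ghost-free, it is semidefinite, and its null space consists of the pure gauge polarizations, which are those with vanishing field strength. By \eqref{skew}, $\tau_\lambda(p)$ preserves $\ker K(p)$. Differentiating \eqref{skew} with respect to $p_0$ and restricting to this kernel shows that $\tau_\lambda(p)$ is anti-Hermitian for $\langle\,,\rangle$. It therefore acts on the finite-dimensional Hilbert space of physical polarizations, and by \eqref{MC} this action is a representation of $\fg$.

The algebra $so(1,3)$ is simple and non-compact, so it has no non-zero finite-dimensional unitary representation. Thus $\cF(\tau_\lambda)$ vanishes on all plane-wave solutions. Being gauge invariant, it is a linear combination of derivatives of field strengths. The on-shell values of these derivatives at a point are spanned by plane waves, so $\cF(\tau_\lambda)\approx0$.
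\end{proof}

\subsection{Proof of the Coupling Theorem}

\emph{Part 1.} We prove \eqref{step} for all $n$ by induction, discarding exact forms. For $n=3$ it holds with $\hat L=\LT+L_{\mathrm{free}}$. Two operations change $V$ without affecting lower degrees.
\begin{enumerate}
\item[(A)] A term $\simeq0$ can be removed. Up to an exact form it is $X\cdot\ell$ with $X$ of degree $n-1$. The redefinition by $-X$ cancels it, and the terms quadratic in $X$ have degree at least $2n-2\geq n+1$. In the strong case $X$ has only matter components.
\item[(B)] A term $W(\chi)$ can be absorbed in $\hat L$. Replacing $\partial_a$ by the Levi-Civita derivative, $R$ by the full curvature and $H_I$ by $\hat H_I$ changes it only by $O(n+1)$.
\end{enumerate}
By \eqref{first} and Lemma \ref{lem:vertex}(a), these operations reduce $V$ to $\omega^\alpha\wedge J_\alpha$, where $J_\alpha$ has degree $n-1$ and satisfies \eqref{char}. Lemmas \ref{lem:trivial} and \ref{lem:current} then give
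\begin{equation}
V\simeq R^\alpha\wedge U_\alpha(\chi)+\sum_I\kappa_I(\omega,d\omega)\wedge*H_I .
\end{equation}
The first term is absorbed by (B). The second occurs only for $n=3$. There it is precisely the cubic term produced by the replacement $H_I\to H_I+Q_{\kappa_I}$ in $\frac12H_I\wedge*H_I$, so it too is absorbed in $\hat L$. After a further use of (A), equation \eqref{step} holds with $n+1$ in place of $n$. The redefinitions at step $n$ are $O(n-1)$, so their composition is a well-defined power series.

\emph{Part 2.} Suppose that two normal forms are related by a redefinition, up to an exact form. The difference of their cubic terms is then $\simeq0$. This difference has the form $W(\chi)+\sum_I(\kappa_I-\kappa_I')(\omega,R)\wedge*H_I$. Lemma \ref{lem:vertex}(b) and Lemma \ref{lem:coh}(d) give $\kappa_I=\kappa'_I$.

\emph{Part 3.} The Noether identity of the symmetry $\hat\delta_\lambda$ expresses $E_{[ab]}$ through the matter expressions. For any $\kappa_I$, the Lagrangian $\LT+L_{\mathrm{free}}$ with $H_I$ replaced by $\hat H_I$ also keeps the Maxwell gauge symmetries, so it is strongly consistent. \hfill$\square$

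\subsection{Examples}\label{sec:examples}

\emph{A consistent coupling that is not of Levi-Civita type.} Let $B$ be an ordinary 2-form and take
\begin{equation}\label{exGS}
L=\LT+\tfrac12(dB+Q_\kappa)\wedge*(dB+Q_\kappa),\qquad\kappa\neq0 .
\end{equation}
This is a finite, tensorial teleparallel Lagrangian. Write $\delta L=E_a\wedge\delta e^a+E_B\wedge\delta B$ up to an exact form. The symmetry \eqref{hat} and $dE_B=0$ give the exact identity
\begin{equation}
\lambda^a{}_b\,E_a\wedge e^b=E_B\wedge\kappa(\lambda,\dot{\mathcal D}\dot K)\qquad\text{for all }\lambda\in\fg .
\end{equation}
The energy-momentum tensor is therefore symmetric whenever $B$ solves its own equation, and no constraint on the torsion arises. By Part 2 of the theorem, no redefinition turns \eqref{exGS} into a Levi-Civita coupling.

\emph{A conserved spin current that cannot be coupled.} For a free Proca field of mass $m$, the 3-form
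\begin{equation}\label{spin}
J_{ab}=A_a*dA_b-A_b*dA_a
\end{equation}
is conserved, because each component $A_a$ satisfies the Klein--Gordon equation. The vertex $\dot K^{ab}\wedge J_{ab}$ thus passes the lowest-order test \eqref{first}. The current is not exact. Indeed, on the solution $A_1=\cos mx^0$, $A_2=\sin mx^0$, the form $J_{12}$ has a non-zero pullback to $x^0=\text{const}$, whereas the pullback of any $dU(\chi)$ vanishes by homogeneity. Add a non-zero multiple of this vertex to $\LT+L_{\mathrm{free}}$. By the theorem and Lemma \ref{lem:vertex}(b), no choice of terms of higher degree makes the result consistent.

\emph{The role of positivity.} Let $\phi^a$ be a vector field with the minimal \emph{teleparallel} coupling
\begin{equation}\label{exghost}
L=\LT+\tfrac12\eta_{ab}\,\dot{\mathcal D}\phi^a\wedge*\dot{\mathcal D}\phi^b .
\end{equation}
In the parallel frame the matter term is that of four scalars and depends on $e^a$ only through the metric. So $L$ is strongly consistent. Its cubic term differs from that of the Levi-Civita coupling by a non-zero multiple of $\omega^{ab}\wedge J_{ab}$, where $J_{ab}$ is \eqref{spin} with $A$ replaced by $\phi$. The solution $\phi_1=1$, $\phi_2=x^0$ shows as before that this current is not exact. Lemmas \ref{lem:coh} and \ref{lem:vertex} do not use positivity, and $\phi^a$ falls under case (i) in the proof of Lemma \ref{lem:coh}. Hence no redefinition turns \eqref{exghost} into a Levi-Civita coupling. Here the indefinite form $\eta_{ab}$ allows a non-trivial solution of \eqref{MC}.

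If $\phi^a$ is restricted to be a future-pointing unit vector and the sign of the matter term is reversed, \eqref{exghost} becomes a sigma model on hyperbolic space. This model has positive energy, and its teleparallel coupling is consistent for the same reason. It lies outside the class \eqref{class} because it has no Lorentz invariant vacuum.

\section{Discussion and conclusions}

We have classified the consistent couplings to TEGR within the class \eqref{class}. For scalars, spinors and vectors, the conclusion of \cite{BK} becomes a theorem about the action. Every consistent dependence on the torsion is either a dependence on the Levi-Civita geometry or the result of a field redefinition. This holds for any number of derivatives and any values of the coupling constants. It also holds under the weaker requirement that the interactions merely preserve the number of gauge symmetries, which permits the use of the gravitational field equations.

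With 2-form field strengths the Levi-Civita coupling is no longer unique, and the whole ambiguity consists of the two constants \eqref{kappa} for each 2-form. The mechanism is that of Green and Schwarz. What the theorem adds is that it is the only exception, and that it cannot be removed even by torsion-dependent redefinitions. Locally these theories are still general relativity, coupled to 3-forms with $d\hat H_I=\kappa_I(\mathring\Omega,\mathring\Omega)$, where $\mathring\Omega$ is the Levi-Civita curvature. In general relativity the potential of such a 3-form is not a tensor. In TEGR it is, and the coupling is an explicit interaction with the torsion.

The classification is local and holds in the sense of formal power series around the Minkowski vacuum. We make no claim about the convergence of the redefinitions, although the consistent models of Section \ref{sec:examples} are exact. We have assumed that torsion and matter do not mix in the quadratic Lagrangian and that 2-forms appear only through their field strengths. Quadratic mixing, couplings such as $B\wedge dA$, and vacua that are curved or break Lorentz invariance remain to be classified.

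\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{AP} R.~Aldrovandi and J.~G.~Pereira, \emph{Teleparallel Gravity: An Introduction}, Springer, Dordrecht (2013).

\bibitem{MSS} M.~Mylova, J.~Levi Said and E.~N.~Saridakis, \emph{General effective field theory of teleparallel gravity}, arXiv:2211.11420.

\bibitem{NP} P.~Neckam and M.~Pitschmann, \emph{Effective field theory for gravitational theories with curvature and/or torsion}, arXiv:2612.14766.

\bibitem{OP} Yu.~N.~Obukhov and J.~G.~Pereira, \emph{Metric-affine approach to teleparallel gravity}, Phys. Rev. D \textbf{67} (2003) 044016, arXiv:gr-qc/0212080.

\bibitem{Maluf} J.~W.~Maluf, \emph{Dirac spinor fields in the teleparallel gravity: comment on ``Metric-affine approach to teleparallel gravity''}, arXiv:gr-qc/0304005.

\bibitem{OP2} Yu.~N.~Obukhov and J.~G.~Pereira, \emph{Lessons of spin and torsion: Reply to ``Consistent coupling to Dirac fields in teleparallelism''}, arXiv:gr-qc/0406015.

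\bibitem{Leclerc} M.~Leclerc, \emph{On the teleparallel limit of Poincar\'e gauge theory}, arXiv:gr-qc/0411119.

\bibitem{BHK} J.~Beltr\'an Jim\'enez, L.~Heisenberg and T.~Koivisto, \emph{The coupling of matter and spacetime geometry}, arXiv:2004.04606.

\bibitem{BK} S.~Brezina and M.~Kr\v{s}\v{s}\'ak, \emph{Gauge aspects of teleparallel gravity and Noether's second theorem}, arXiv:2611.17147.

\bibitem{BBH} G.~Barnich, F.~Brandt and M.~Henneaux, \emph{Local BRST cohomology in Einstein--Yang--Mills theory}, Nucl. Phys. B \textbf{455} (1995) 357, arXiv:hep-th/9505173.

\bibitem{twoform} \emph{Couplings of gravity to antisymmetric gauge fields}, arXiv:hep-th/0003170.

\bibitem{CM} G.~F.~Chapline and N.~S.~Manton, \emph{Unification of Yang--Mills theory and supergravity in ten dimensions}, Phys. Lett. B \textbf{120} (1983) 105.

\bibitem{GS} M.~B.~Green and J.~H.~Schwarz, \emph{Anomaly cancellations in supersymmetric $D=10$ gauge theory and superstring theory}, Phys. Lett. B \textbf{149} (1984) 117.

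\bibitem{BDGH} N.~Boulanger, T.~Damour, L.~Gualtieri and M.~Henneaux, \emph{Inconsistency of interacting, multi-graviton theories}, arXiv:hep-th/0007220.

\bibitem{Biz} C.~Bizdadea et al., \emph{No multi-graviton theories in the presence of a Dirac field}, arXiv:0704.2321.

\bibitem{BDK} F.~Brandt, N.~Dragon and M.~Kreuzer, \emph{The gravitational anomalies}, Nucl. Phys. B \textbf{340} (1990) 187.

\bibitem{HKS} M.~Henneaux, B.~Knaepen and C.~Schomblond, \emph{Characteristic cohomology of $p$-form gauge theories}, Commun. Math. Phys. \textbf{186} (1997) 137.

\bibitem{BBHrep} G.~Barnich, F.~Brandt and M.~Henneaux, \emph{Local BRST cohomology in gauge theories}, Phys. Rept. \textbf{338} (2000) 439.

\bibitem{BFGG} D.~Blixt, R.~Ferraro, A.~Golovnev and M.-J.~Guzm\'an, \emph{Lorentz gauge-invariant variables in torsion-based theories of gravity}, arXiv:2201.11102.

\bibitem{AT} I.~M.~Anderson and C.~G.~Torre, \emph{Classification of local generalized symmetries for the vacuum Einstein equations}, Commun. Math. Phys. \textbf{176} (1996) 479.

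\bibitem{Olver} P.~J.~Olver, \emph{Applications of Lie Groups to Differential Equations}, 2nd ed., Springer, New York (1993).

\end{thebibliography}
\end{document}
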